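\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Bal}{\mathsf{Bal}}
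\newcommand{\WBal}{\mathsf{WBal}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}

\title{Open--compact symmetry and a maximal cartesian closed category of topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{cartesian closed category, convenient category, compactly generated spaces, Scott topology, Isbell topology, de Groot duality, well-filtered spaces, ko-spaces}
\subjclass[2020]{Primary: 54B30. Secondary: 18D15, 54D50, 54C35, 06B35}

\begin{document}

\begin{abstract}
The category of topological spaces is not cartesian closed. The usual remedy is to keep only the spaces generated by compact Hausdorff spaces or, more generously, by core-compact ones.
How far can such a category be enlarged?

We exhibit one that cannot be enlarged at all. It is defined by a symmetry between openness and compactness: a space is \emph{balanced} if the Scott topology on its Scott-open families of open sets induces its own topology.
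We prove that balanced spaces form a coreflective, cartesian closed subcategory of topological spaces, and that no strictly larger full subcategory is cartesian closed.

Balanced spaces properly include the core-compactly generated spaces. They also include all spaces with de Groot duality in the sense of Abbadini and Jung, and the Hausdorff ones are exactly the k-spaces.
The coreflection does not change the compact subsets of any space.
The well-filtered $T_0$ balanced spaces form, in turn, a maximal cartesian closed category of well-filtered $T_0$ spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Open sets determine compact sets by means of the Scott topology. Indeed, in every topological space:
\begin{equation*}\tag{K}\label{eq:K}
\parbox{0.85\linewidth}{A saturated set $K$ is compact if and only if the open sets containing $K$ form a Scott-open set.}
\end{equation*}
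If we order the compact saturated sets by reverse inclusion, we can write down the mirror image:
\begin{equation*}\tag{O}\label{eq:O}
\parbox{0.85\linewidth}{A saturated set $U$ is open if and only if the compact saturated sets contained in $U$ form a Scott-open set.}
\end{equation*}
The ``only if'' half of \eqref{eq:O} holds in well-filtered spaces. Abbadini and Jung \cite{AJ} built their self-dual category of ko-spaces on the ``only if'' halves of the two statements, with open sets and compact sets as independent data. They then asked to what extent one of the two sorts can be dropped. The well-filtered spaces that satisfy \eqref{eq:O} in full are those that, in their terminology, \emph{have de Groot duality}.

There is a reason to expect more than elegance from this symmetry. Among Hausdorff spaces it singles out the k-spaces, as Hofmann and Lawson \cite{HL} showed in a closely related form. These are the objects of the convenient category of Brown and Steenrod \cite{Brown,Steenrod}. In the Hausdorff setting, then, the symmetry between openness and compactness produces \emph{cartesian closure}.

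Beyond the Hausdorff setting, cartesian closed categories of spaces have mostly been obtained in another way: one fixes a class of exponentiable spaces and takes their colimits. The largest category of this kind is Day's category of core-compactly generated spaces \cite{Day,ELS}. This leaves open where cartesian closure really ends. \v{C}in\v{c}ura \cite{Cincura} proved that $\Top$ has no \emph{largest} cartesian closed coreflective subcategory. To our knowledge, no \emph{maximal} one was known. Zorn's lemma offers no evident help, since products and exponentials may change when the category grows.

We show that the symmetry gives the answer, provided that it is applied to \emph{all} Scott-open sets of open sets, and not only to those that appear in \eqref{eq:K}. Following \cite{DGL}, we call these \emph{compact families}. The open neighborhoods of a point $x$ form a compact family $\eps(x)$.

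\begin{definition*}
A topological space $X$ is \emph{balanced} if, for every Scott-open set $\mathfrak V$ of compact families, the set $\{x\in X\mid \eps(x)\in\mathfrak V\}$ is open.
\end{definition*}

Every open set has this form. So, in a balanced space, the Scott topology leads from the open sets to the compact families and also back. Our main result is the following (Theorem~\ref{t:ccc} and Corollary~\ref{c:maximal}).

\begin{theorem*}
Balanced spaces form a cartesian closed coreflective subcategory of $\Top$, and no strictly larger full subcategory of $\Top$ is cartesian closed.
\end{theorem*}

The competing subcategories are not assumed to be coreflective, and nothing is assumed about how their products and exponentials are computed. We also prove that:
\begin{itemize}
\item the coreflection leaves the compact subsets of every space unchanged (Theorem~\ref{t:compact});
\item every topological space with de Groot duality is balanced (Theorem~\ref{t:degroot});
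\item the well-filtered $T_0$ balanced spaces form a cartesian closed category (Theorem~\ref{t:wbal}), and balanced spaces form the \emph{largest} cartesian closed full subcategory of $\Top$ containing it (Theorem~\ref{t:MAIN}).
\end{itemize}

The proof of maximality goes as follows. In a competing category, the exponential of the Sierpi\'nski space by $X$ is the lattice of open sets of $X$, with a topology at most as fine as the Scott topology. The point is to exclude a strictly coarser one. Given a compact family that fails to be open, we attach a copy of $X$ to each point of a \v{C}ech--Stone compactification, in such a way that the failure recurs in every sufficiently large closed set. Evaluation then cannot be continuous. To make the resulting space balanced we use a lemma on minimal closed sets (Lemma~\ref{l:key}), which is also responsible for the preservation of compactness.

\subsection*{Compactly generated spaces}
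In Section~\ref{s:cg} we locate the classical categories. The Hausdorff balanced spaces are the k-spaces. On the other hand, there is a compact sober $T_1$ space that has de Groot duality and is not core-compactly generated (Theorem~\ref{t:strict}). Thus Day's category is not maximal, and the category of balanced spaces is not generated by any class of exponentiable spaces.

\subsection*{Literature comparison}
Convenient subcategories of $\Top$ are discussed in \cite{Herrlich}. For the chain formed by the quotients of countably based spaces and the sequential, compactly generated and core-compactly generated spaces, see \cite{ELS,Schroeder}. All these spaces are balanced. In the core-compactly generated category, it is a theorem that open-set lattices carry the Scott topology \cite{ELS}. Here we start from that property. Our product of compact families is the nesting of quantifiers familiar from synthetic topology \cite{Escardo}. The Scott topology on open sets goes back to \cite{DayKelly}, and its iteration is studied in \cite{dBK}. For the open--compact symmetry in the continuous setting, see also \cite{Marques}.

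Our main theorem is a topological counterpart of the maximality theorems of Smyth \cite{Smyth} and Jung \cite{Jung} for cartesian closed categories of domains. Unlike Jung, we do not classify all the maximal categories.

Some of our techniques have precedents. Minimal closed sets are the tool of the topological Rudin lemma \cite{HK,XSXZ}. Theorem~\ref{t:compact} is analogous to Kov\'ar's results on the second de Groot dual \cite{Kovar}. The space in Lemma~\ref{l:test} is inspired by Fedorchuk's resolutions \cite{Fedorchuk}. The first step of the appendix adapts the embedding of P-spaces into extremally disconnected spaces \cite{DvM}.

\section{Balanced spaces}

We work in ZFC. Subcategories are full and closed under homeomorphisms, and compactness includes no separation axiom. Directed and codirected families are nonempty. A dcpo is always equipped with its Scott topology. A space is \emph{core-compact} if its lattice of open sets is continuous, and \emph{core-compactly generated} if its topology is final for a family of maps from core-compact spaces. We refer to \cite{GHK} for domain theory.

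\begin{notation}[$\OO$, $\KK$, $\eps$]
For a space $X$, let $\OO X$ be the lattice of open subsets of $X$ with the Scott topology, and set $\KK X\coloneqq\OO\OO X$. The elements of $\KK X$ are the \emph{compact families} of $X$. Define
\[
\eps_X\colon X\longrightarrow\KK X,\qquad x\longmapsto\{U\in\OO X\mid x\in U\}.
\]
\end{notation}

If $f\colon X\to Y$ is continuous, then $f^{-1}\colon\OO Y\to\OO X$ preserves directed unions and so is continuous. Applying this twice gives a continuous map $\KK f\colon\KK X\to\KK Y$, and
\begin{equation}\label{eq:natural}
\KK f\circ\eps_X=\eps_Y\circ f.
\end{equation}

\begin{definition}[Balanced space]
A space $X$ is \emph{balanced} if $\eps_X$ is continuous. We write $\Bal$ for the category of balanced spaces and continuous maps.
\end{definition}

\begin{remark}[The refinement $X^+$]\label{r:plus}
Let $X^+$ be the set $X$ with the initial topology for $\eps_X$. An open subset $U$ of $X$ is the preimage of the Scott-open set $\{\U\in\KK X\mid U\in\U\}$. Hence $X^+$ refines $X$, and $X$ is balanced if and only if $X^+=X$. By \eqref{eq:natural}, a continuous map $X\to Y$ is also continuous as a map $X^+\to Y^+$.
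\end{remark}

\begin{proposition}[Examples of balanced spaces]\label{p:examples}
The following spaces are balanced:
\begin{enumerate}
\item dcpos;
\item open subspaces and closed subspaces of balanced spaces;
\item spaces whose topology is final for a class of maps from balanced spaces;
\item core-compactly generated spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). For a dcpo, $\eps$ preserves directed joins, by the definition of the Scott topology.

(2). Let $Y\subseteq X$. Define $j\colon\OO Y\to\OO X$ by $j(U)=U$ if $Y$ is open, and by $j(U)=U\cup(X\setminus Y)$ if $Y$ is closed. In either case $j$ is continuous, and $\eps_Y$ is the restriction of $\eps_X$ followed by $j^{-1}\colon\KK X\to\KK Y$.

(3). Let the topology of $X$ be final for the maps $f_i\colon X_i\to X$, with $X_i$ balanced. Each $\eps_X\circ f_i$ is continuous by \eqref{eq:natural}, and so $\eps_X$ is continuous.

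(4). By (3), we may assume that $X$ is core-compact. For $V\in\OO X$, the set $\U_V\coloneqq\{U\mid V\ll U\}$ is Scott-open, and $\eps(x)$ is the directed union of the $\U_V$ with $x\in V$. So, if $\eps(x)$ belongs to a Scott-open set $\mathfrak V$, then $\U_V\in\mathfrak V$ for some open $V\ni x$. For all $y\in V$ we have $\U_V\subseteq\eps(y)$, and hence $\eps(y)\in\mathfrak V$.
\end{proof}

\begin{corollary}[The coreflection]\label{c:coreflection}
Let $\bb X$ be the set $X$ with the final topology for all continuous maps from balanced spaces to $X$. Then $\bb X$ is the coarsest balanced refinement of $X$, and $\bb$ is right adjoint to the inclusion $\Bal\hookrightarrow\Top$. In particular, $\Bal$ is complete and cocomplete.
\end{corollary}

\begin{proof}
The space $\bb X$ refines $X$ and is balanced by Proposition~\ref{p:examples}(3). By construction, every continuous map from a balanced space to $X$ is continuous as a map to $\bb X$.
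\end{proof}

\section{Cartesian closure}

\subsection{Products}

\begin{lemma}[The diagonal lemma]\label{l:diagonal}
If $X$ is balanced and $\varphi\colon X\to\OO X$ is continuous, then $\{x\in X\mid x\in\varphi(x)\}$ is open.
\end{lemma}

\begin{proof}
Set $\mathfrak V\coloneqq\{\U\in\KK X\mid\varphi^{-1}[\U]\in\U\}$. This is an upset. Suppose that a directed union $\bigcup_i\U_i$ belongs to $\mathfrak V$. Then $\bigcup_i\varphi^{-1}[\U_i]\in\U_j$ for some $j$. Since $\U_j$ is Scott-open, $\varphi^{-1}[\U_i]\in\U_j$ for some $i$. Any member of the family containing $\U_i$ and $\U_j$ then belongs to $\mathfrak V$. Thus $\mathfrak V$ is Scott-open. Finally, $\eps(x)\in\mathfrak V$ if and only if $x\in\varphi(x)$.
\end{proof}

The Scott topology of a product of dcpos can be strictly finer than the product topology. Balanced spaces do not see the difference.

\begin{lemma}[Pairing]\label{l:pairing}
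Let $X$ be balanced, and let $f\colon X\to P$ and $g\colon X\to Q$ be continuous maps to dcpos. Then $(f,g)$ is continuous for the Scott topology of $P\times Q$.
\end{lemma}

\begin{proof}
Let $W\subseteq P\times Q$ be Scott-open. The map $P\to\OO X$ given by $p\mapsto\{x\mid(p,g(x))\in W\}$ preserves directed joins. Apply Lemma~\ref{l:diagonal} to its composite with $f$.
\end{proof}

For $W\subseteq X\times Y$ and $x\in X$, we write $W_x\coloneqq\{y\in Y\mid(x,y)\in W\}$.

\begin{theorem}[Open sets of a product]\label{t:product}
Let $X$ and $Y$ be balanced. A set $W$ is open in $\bb(X\times Y)$ if and only if $x\mapsto W_x$ is a continuous map $X\to\OO Y$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of those $W$ for which $x\mapsto W_x$ is a continuous map $X\to\OO Y$. It contains all open rectangles and is closed under directed unions. Binary union and binary intersection are Scott-continuous operations on $\OO Y$, so $\Omega$ is closed under them by Lemma~\ref{l:pairing}. Therefore $Z\coloneqq(X\times Y,\Omega)$ is a space refining $X\times Y$.

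We show that $Z$ is balanced. For $\U\in\KK X$ and $\V\in\KK Y$, set
\[
\U\otimes\V\coloneqq\bigl\{W\in\Omega\bigm|\{x\mid W_x\in\V\}\in\U\bigr\}.
\]
This is a compact family of $Z$. The operation $\otimes$ preserves directed unions in each variable, and $\eps_X(x)\otimes\eps_Y(y)=\eps_Z(x,y)$. Let $\mathfrak V\subseteq\KK Z$ be Scott-open, and set $W\coloneqq\eps_Z^{-1}[\mathfrak V]$. Then $x\mapsto W_x$ is the composite of the continuous maps
\[
X\xrightarrow{\ \eps_X\ }\KK X\xrightarrow{\ \U\,\mapsto\,\{\V\,\mid\,\U\otimes\V\in\mathfrak V\}\ }\OO\KK Y\xrightarrow{\ \eps_Y^{-1}\ }\OO Y.
\]
So $W\in\Omega$. Hence $Z$ is balanced, and therefore refines $\bb(X\times Y)$.

Conversely, let $W\in\Omega$, and let $(f,g)\colon T\to X\times Y$ be continuous with $T$ balanced. The map $T\to\OO T$ given by $t\mapsto g^{-1}[W_{f(t)}]$ is continuous. By Lemma~\ref{l:diagonal}, $(f,g)^{-1}[W]$ is open. Thus $W$ is open in $\bb(X\times Y)$.
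\end{proof}

\begin{remark}[Core-compact factors]
If $Y$ is core-compact, the condition in Theorem~\ref{t:product} describes the ordinary product topology \cite[Sec.~II-4]{GHK}. In particular, cylinders and homotopies in $\Bal$ are the usual ones.
\end{remark}

\subsection{Exponentials}

We write $C(Y,Z)$ for the set of continuous maps $Y\to Z$ with the \emph{Isbell topology}. This is the initial topology for the maps
\[
r_V\colon C(Y,Z)\longrightarrow\OO Y,\qquad f\longmapsto f^{-1}[V]\qquad(V\in\OO Z).
\]

\begin{theorem}[$\Bal$ is cartesian closed]\label{t:ccc}
The category $\Bal$ is cartesian closed, with products $\bb(X\times Y)$ and exponentials $\bb\,C(Y,Z)$.
\end{theorem}

\begin{proof}
The description of products follows from Corollary~\ref{c:coreflection}. Let $X$, $Y$, $Z$ be balanced. By Theorem~\ref{t:product}, a function $f\colon\bb(X\times Y)\to Z$ is continuous if and only if, for every $V\in\OO Z$, the assignment $x\mapsto f(x,-)^{-1}[V]$ is a continuous map $X\to\OO Y$. This says exactly that $x\mapsto f(x,-)$ is a continuous map $X\to C(Y,Z)$, or equivalently $X\to\bb\,C(Y,Z)$.
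\end{proof}

\section{Compactness}

\subsection{Scott-closed families}

From here on it is easier to work with closed sets.

\begin{notation}[$\Gamma$, $\Diamond$, $\gen{-}$]
Let $\Gamma X$ be the set of closed subsets of $X$, topologized so that complementation is a homeomorphism $\Gamma X\cong\OO X$. We call the closed subsets of $\Gamma X$ the \emph{Scott-closed families} on $X$. They are the sets of closed sets that are stable under closed supersets and codirected intersections.

For $B\subseteq X$, let $\Diamond B$ be the set of closed sets meeting $B$, and let $\gen B$ be the least Scott-closed family containing $\Diamond B$. We write $\Diamond x$ for $\Diamond\{x\}$.
\end{notation}

A set $B$ is compact if and only if $\gen B=\Diamond B$. A Scott-closed family containing $\varnothing$ is the whole of $\Gamma X$. By Zorn's lemma, each member of a Scott-closed family contains a minimal member.

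Complementation identifies $\KK X$ with $\Gamma\Gamma X$, and $\eps(x)$ with $\Diamond x$. Hence the closed subsets of $X^+$ are the sets $\{x\mid\Diamond x\in\mathfrak A\}$, where $\mathfrak A$ is a set of Scott-closed families that is stable under Scott-closed superfamilies and codirected intersections.

\begin{lemma}[The key lemma]\label{l:key}
Let $S$ be closed in $X^+$, and let $(B_i)_i$ be a codirected family of subsets of $S$. Then every minimal member of $\bigcap_i\gen{B_i}$ is contained in $S$.
\end{lemma}

\begin{proof}
Write $S=\{x\mid\Diamond x\in\mathfrak A\}$ as above. For a Scott-closed family $\G$ and a closed set $A$, set
\[
\G|A\coloneqq\{C\in\Gamma X\mid C\cap A\in\G\}.
\]
This is a Scott-closed family. The operation is monotone and preserves codirected intersections in each of its two variables. Therefore, for each $i$, the family
\[
\mathcal H_i\coloneqq\bigl\{A\in\Gamma X\bigm|\gen{B_i}|A\in\mathfrak A\bigr\}
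\]
is Scott-closed. If $A$ contains a point $b\in B_i$, then $\gen{B_i}|A\supseteq\Diamond b\in\mathfrak A$, and so $A\in\mathcal H_i$. It follows that $\gen{B_i}\subseteq\mathcal H_i$.

Let $M$ be a minimal member of $\F\coloneqq\bigcap_i\gen{B_i}$. We have shown that $\gen{B_i}|M\in\mathfrak A$ for all $i$. Taking the codirected intersection gives $\F|M\in\mathfrak A$. By minimality, $\F|M=\{C\mid M\subseteq C\}$. For $x\in M$ this family is contained in $\Diamond x$. Hence $\Diamond x\in\mathfrak A$, that is, $x\in S$.
\end{proof}

\subsection{The coreflection preserves compactness}

\begin{definition}[Rudin set, conservative refinement, tame set]
Let $X$ be a space.
\begin{enumerate}
\item A \emph{Rudin set} of a codirected family $(K_i)_i$ of compact sets is a minimal closed set meeting every $K_i$.
\item A refinement $X'$ of $X$ is \emph{conservative} if every compact subset of $X$ is compact in $X'$, and every Rudin set in $X$ is a Rudin set of the same family in $X'$.
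\item A set $S\subseteq X$ is \emph{tame} if $S\cap K$ is compact for every compact $K$, and $S$ contains every Rudin set of every codirected family of compact subsets of $S$.
\end{enumerate}
\end{definition}

The Rudin sets of $(K_i)_i$ are the minimal members of the Scott-closed family $\bigcap_i\Diamond K_i$. So every closed set meeting all the $K_i$ contains one. Rudin sets are irreducible, by minimality and codirectedness.

\begin{lemma}[Conservative $\Leftrightarrow$ tame]\label{l:tame}
Let $X'$ be a refinement of $X$, and let $\mathcal L$ be a base for the closed sets of $X'$ that is stable under finite intersections. Then $X'$ is conservative if and only if every member of $\mathcal L$ is tame in $X$.
\end{lemma}

\begin{proof}
($\Rightarrow$). Let $S$ be closed in $X'$. If $K$ is compact in $X$, then $S\cap K$ is compact in $X'$, and so in $X$. If $M$ is a Rudin set of compact sets $K_i\subseteq S$, then $M\cap S$ is closed in $X'$ and meets every $K_i$. Hence $M\subseteq S$.

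($\Leftarrow$). Let $K$ be compact in $X$, and let $(S_i)_i$ be a codirected family of members of $\mathcal L$, all meeting $K$. The sets $S_i\cap K$ are nonempty and compact in $X$, so they have a Rudin set $M$. For each $i$, the set $M$ is also a Rudin set of the subfamily given by the $S_j\subseteq S_i$, and so $M\subseteq S_i$. Since $M$ meets $K$, so does $\bigcap_iS_i$. Thus $K$ is compact in $X'$.

Now let $M$ be a Rudin set of $(K_i)_i$ in $X$, and let $A\subseteq M$ be a closed subset of $X'$ meeting every $K_i$. Take $S\in\mathcal L$ with $A\subseteq S$. The sets $S\cap M\cap K_i$ are nonempty and compact, and $M$ is a Rudin set of this family too. By tameness, $M\subseteq S$. As $A$ is the intersection of all such $S$, we get $A=M$.
\end{proof}

\begin{theorem}[Preservation of compactness]\label{t:compact}
For every space $X$, the closed subsets of $\bb X$ are tame in $X$, and the spaces $X$ and $\bb X$ have the same compact subsets.
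\end{theorem}

\begin{proof}
We first show that every closed subset $S$ of $X^+$ is tame. Let $K$ be compact and set $B\coloneqq S\cap K$, so that $\gen B\subseteq\Diamond K$. The intersection $A$ of a codirected family of closed sets meeting $B$ belongs to $\gen B$, and so contains a minimal member $M$ of $\gen B$. Then $M$ meets $K$, and $M\subseteq S$ by Lemma~\ref{l:key}. Hence $A$ meets $B$, which proves that $B$ is compact. The condition on Rudin sets is Lemma~\ref{l:key} for compact $B_i$. By Lemma~\ref{l:tame}, $X^+$ is a conservative refinement of $X$, for every space $X$.

Again by Lemma~\ref{l:tame}, the join of a chain of conservative refinements is conservative. So $X$ has a maximal conservative refinement $X'$. Conservativity is transitive, and so $(X')^+=X'$. Thus $X'$ is balanced and refines $\bb X$. The closed subsets of $\bb X$ are closed in $X'$ and therefore tame. By Lemma~\ref{l:tame}, $\bb X$ is conservative.
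\end{proof}

In particular, Tychonoff's theorem holds for arbitrary products in $\Bal$.

\subsection{Ko-spaces and de Groot duality}

We call an upset $U$ of a space \emph{cocompact} if every codirected family of compact saturated sets whose intersection lies in $U$ has a member contained in $U$. A space is \emph{well-filtered} if all its open sets are cocompact. The well-filtered $T_0$ spaces are exactly those whose compact saturated sets and open sets form a ko-space \cite{AJ}. For topological spaces, the characterization in \cite{AJ} says that a space \emph{has de Groot duality} if and only if its open sets are precisely its cocompact upsets.

The next lemma is known \cite{XSXZ}.

\begin{lemma}[Well-filteredness via Rudin sets]\label{l:rudin}
A space is well-filtered if and only if each of its Rudin sets is the closure of a point. The closure of a continuous image of a Rudin set is a Rudin set.
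\end{lemma}

\begin{proof}
Let $X$ be well-filtered and let $M$ be a Rudin set of $(K_i)_i$. The sets $\ua(M\cap K_i)$ all meet $M$, so some $x\in M$ lies in all of them. Then $\da x$ meets every $K_i$, and $M=\da x$. Conversely, suppose that Rudin sets are closures of points. A closed set meeting every member of a codirected family of compact saturated sets contains a Rudin set $\da x$, and $x$ lies in every member of the family.

Let $f$ be continuous and let $M$ be a Rudin set of $(K_i)_i$. If a closed set $A$ meets every $f[M\cap K_i]$, then $M\cap f^{-1}[A]$ meets every $K_i$, and so $f[M]\subseteq A$. Thus $\overline{f[M]}$ is a Rudin set of $(f[M\cap K_i])_i$.
\end{proof}

\begin{theorem}[De Groot duality $\Rightarrow$ balanced]\label{t:degroot}
Let $X$ be well-filtered. Then $\bb X$ is well-filtered, and it has the same specialization preorder and the same compact saturated sets as $X$. If $X$ has de Groot duality, then $X$ is balanced.
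\end{theorem}

\begin{proof}
Let $S$ be closed in $\bb X$. It is tame by Theorem~\ref{t:compact}. Since $\da s$ is a Rudin set of the one-member family consisting of $\{s\}$, the set $S$ is a downset. Suppose that $S$ meets every member of a codirected family $(K_i)_i$ of compact saturated sets. The compact sets $S\cap K_i$ have a Rudin set, which is of the form $\da x$ and is contained in $S$. Then $x\in S\cap\bigcap_iK_i$.

So the open subsets of $\bb X$ are cocompact upsets of $X$. Together with Theorem~\ref{t:compact}, this gives all the claims.
\end{proof}

\begin{remark}[Lawson duality $\Rightarrow$ balanced]
Let $X$ be a sober space that has duality in the sense of \cite{HL}. That is, every Scott-open filter of compact saturated sets (under reverse inclusion) is $\{K\mid K\subseteq V\}$ for some open set $V$. If $U$ is a cocompact upset, then $\{K\mid K\subseteq U\}$ is a Scott-open filter, and testing on principal upsets gives $U=V$. Hence $X$ has de Groot duality and is balanced.
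\end{remark}

\begin{definition}[$\WBal$]
We write $\WBal$ for the category of well-filtered $T_0$ balanced spaces.
\end{definition}

Xi and Lawson \cite{XL} proved that every complete lattice is well-filtered in its Scott topology. By Proposition~\ref{p:examples}(1), all complete lattices therefore belong to $\WBal$. For earlier work on the well-filteredness of Isbell function spaces, see \cite{BZX} and the references there.

\begin{theorem}[$\WBal$ is cartesian closed]\label{t:wbal}
The category $\WBal$ is closed in $\Bal$ under products and exponentials.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:degroot}, it suffices to show that topological products and Isbell function spaces of well-filtered $T_0$ spaces are well-filtered. They are clearly $T_0$.

We use the following observation. Let a space have the initial topology for maps $p_j$, let $M$ be an irreducible closed subset, and let $g$ be a point with $\overline{p_j[M]}=\da p_j(g)$ for all $j$. Then a subbasic open set contains $g$ if and only if it meets $M$. By irreducibility the same holds for every open set, and so $M=\da g$. With Lemma~\ref{l:rudin}, this settles the case of products.

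Let $M$ be a Rudin set in $C(Y,Z)$, with $Z$ well-filtered and $T_0$. Evaluation at $y$ is continuous, so $\{f(y)\mid f\in M\}$ has closure $\da g(y)$ for a unique $g(y)\in Z$. For $V\in\OO Z$ we get $g^{-1}[V]=\bigcup_{f\in M}f^{-1}[V]$, and so $g$ is continuous. Since $\OO Y$ is well-filtered, $\overline{r_V[M]}$ is the closure of a point. That point must be the join of $r_V[M]$, which is $r_V(g)$. By the observation, $M=\da g$.
\end{proof}

\section{Maximality}

\subsection{Closed sets in a cartesian closed subcategory}

Let $\CC$ be a cartesian closed subcategory of $\Top$ containing all algebraic lattices. In particular, it contains the one-point space and the Sierpi\'nski space $\Sigma$.

Maps from the one-point space show that the product $Z\times_{\CC}X$ has underlying set $Z\times X$, with a topology that refines the product topology. They also show that the points of the exponential $\Sigma^X$ are the continuous maps $X\to\Sigma$, which we identify with the closed subsets of $X$. We write $EX$ for the set of closed subsets of $X$ with the topology of $\Sigma^X$. The universal property reads as follows: for $Z,X\in\CC$ and $D\subseteq Z\times X$,
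\begin{equation}\label{eq:exp}
D\text{ is closed in }Z\times_{\CC}X\iff z\mapsto D_z\text{ is a continuous map }Z\to EX.
\end{equation}

\begin{lemma}[Properties of $E$]\label{l:E}
Let $X,Y,Z\in\CC$.
\begin{enumerate}[label=(E\arabic*),ref=E\arabic*]
\item\label{E1} A function $w\colon Z\to EX$ is continuous if and only if its transpose $x\mapsto\{z\mid x\in w(z)\}$ is a continuous map $X\to EZ$.
\item\label{E2} If $f\colon X\to Y$ is continuous, then so is $f^{-1}\colon EY\to EX$.
\item\label{E3} If $\varphi\colon X\to EX$ is continuous, then $\{x\mid x\in\varphi(x)\}$ is closed.
\item\label{E4} Every closed subset of $EX$ is a Scott-closed family.
\item\label{E5} If $i\colon X\to Y$ is a closed embedding, then $A\mapsto i[A]$ is a continuous map $EX\to EY$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{E1}, \eqref{E2} and \eqref{E3} follow from \eqref{eq:exp}, using respectively the symmetry of $\times_\CC$, its functoriality and the diagonal map.

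\eqref{E4}. Let $P$ be the algebraic lattice of ideals of $\OO X$. The set $\{(I,x)\mid x\in\bigcup I\}$ is open in $P\times X$, and hence in $P\times_\CC X$. So $I\mapsto X\setminus\bigcup I$ is a continuous map $P\to EX$. Let $\D$ be closed in $EX$, and set $\U\coloneqq\{U\in\OO X\mid X\setminus U\notin\D\}$. Then $\{I\mid\bigcup I\in\U\}$ is Scott-open in $P$. Looking at principal ideals, we see that $\U$ is an upset. If a directed union $\bigcup_jU_j$ lies in $\U$, then looking at the ideal $\bigcup_j\da U_j$ we see that some $U_j$ lies in $\U$. Thus $\U$ is Scott-open.

\eqref{E5}. By \eqref{E1}, it suffices to check the transpose $t\colon Y\to EEX$. It sends $i(x)$ to $\Diamond x$, and every other point to $\varnothing$. The map $t\circ i$ is the transpose of the identity of $EX$, and so is continuous. By \eqref{E4}, a proper closed subset of $EEX$ does not contain $\varnothing$. Its preimage under $t$ is therefore a closed subset of $i[X]$, and hence of $Y$.
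\end{proof}

We want to prove the converse of \eqref{E4}. From a counterexample to it we will build a space that violates \eqref{E3}.

\subsection{The test space}

As usual, $h$ is an \emph{accumulation point} of a set $R$ if it lies in the closure of $R\setminus\{h\}$.

\begin{definition}[Fan]
Let $I$ be a nonempty set. An \emph{$I$-fan} with \emph{center} $h$ in a Hausdorff space is a family $(R_i)_{i\in I}$ of closed sets, together with a point $h$, such that $h$ is an accumulation point of each $R_i$ and $R_i\cap R_j=\{h\}$ for $i\neq j$. A set \emph{contains} the fan if it contains every $R_i$.
\end{definition}

The following combinatorial fact is proved in Appendix~\ref{s:fans}.

\begin{lemma}[Unavoidable fans]\label{l:fans}
For every nonempty set $I$ there are a compact Hausdorff space $H$, a non-closed subset $O\subseteq H$ and a set $\Phi$ of $I$-fans in $H$ such that:
\begin{enumerate}
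\item distinct members of $\Phi$ have distinct centers;
\item every closed set $F\subseteq H$ for which $F\cap O$ is not closed in $H$ contains a member of $\Phi$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The test space]\label{l:test}
Let $X\in\WBal$, and let $\F$ be a nonempty Scott-closed family on $X$ with $\varnothing\notin\F$. Let $H$ and $\Phi$ be given by Lemma~\ref{l:fans} for $I=\F$. There is a space $Y\in\WBal$ with underlying set $H\times X$ such that:
\begin{enumerate}[label=(Y\arabic*),ref=Y\arabic*]
\item\label{Y1} the projection $\pi\colon Y\to H$ is continuous and closed;
\item\label{Y2} for every $h\in H$, the map $x\mapsto(h,x)$ is a closed embedding $X\to Y$;
\item\label{Y3} for every fan $(R_A)_{A\in\F}$ in $\Phi$, with center $h$, and every $A\in\F$, the following set is closed:
\[
Z_{h,A}\coloneqq\bigl((R_A\setminus\{h\})\times X\bigr)\cup\bigl(\{h\}\times A\bigr).
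\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $S\subseteq H\times X$ \emph{admissible} if every section $S_h$ is closed in $X$, and $S_h\in\F$ whenever $h$ is an accumulation point of $\pi[S]$. Since $\F$ is Scott-closed, admissible sets are stable under finite unions and codirected intersections.

\emph{The topology.} Consider the sets of the following three kinds:
\[
F\times X\quad(F\text{ closed in }H),\qquad\{h\}\times A\quad(h\in H,\ A\text{ closed in }X),\qquad Z_{h,A}.
\]
We claim that every finite intersection $S$ of such sets is admissible. Its sections are closed. Let $k$ be an accumulation point of $\pi[S]$. Then $\pi[S]$ is infinite, so no set of the second kind occurs in the intersection. For the same reason, at most one set of the third kind with center $k$ occurs, because two such sets come from the same fan and meet only over $k$. Moreover, $k$ belongs to each of the closed sets $F$ and $R_A$ involved. Hence $S_k$ is either $X$ or a member of $\F$. As $X\in\F$, the claim follows.

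The closed sets of the topology generated by these three kinds of closed sets are codirected intersections of finite unions of such sets $S$, and so they are admissible. Likewise, the property that all closed sets are admissible passes to joins of chains of topologies. By Zorn's lemma, the generated topology has a refinement that is maximal with this property. Let $Y$ be the resulting space.

Conditions \eqref{Y2} and \eqref{Y3} and the continuity of $\pi$ hold by construction. Since $\varnothing\notin\F$, the projection of an admissible set contains its accumulation points. This gives \eqref{Y1}.

\emph{$Y$ is well-filtered and $T_0$.} The $T_0$ property follows from \eqref{Y1} and \eqref{Y2}. A Rudin set of $Y$ is irreducible, so it lies in a single fiber of $\pi$. There it is a Rudin set of the traces of the given compact sets. The fiber is a closed copy of $X$, and so the Rudin set is the closure of a point.

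\emph{$Y$ is balanced.} By maximality, it suffices to show that every closed subset $S$ of $Y^+$ is admissible. By Remark~\ref{r:plus}, each map $x\mapsto(h,x)$ is continuous from $X=X^+$ to $Y^+$. So the sections of $S$ are closed.

Let $h$ be an accumulation point of $\pi[S]$. Choose $B\subseteq S$ such that $\pi$ maps $B$ bijectively onto $\pi[S]\setminus\{h\}$. For a closed subset $C$ of $Y$, set
\[
P(C)\coloneqq\{k\in H\mid C_k\in\F\text{ or }C_k\cap B_k\neq\varnothing\}.
\]
This is a subset of $\pi[C]$, and it contains all accumulation points of $\pi[C]$ because $C$ is admissible. Hence it is closed in $H$.

The monotone map $P$ preserves codirected intersections. Indeed, let $(C_i)_i$ be codirected and let $k\in\bigcap_iP(C_i)$. If all the sections $(C_i)_k$ belong to $\F$, so does their intersection. Otherwise, all sufficiently small ones lie outside $\F$ and therefore meet $B_k$. As $B_k$ has at most one point, their intersection meets $B_k$ too.

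By the compactness of $H$, it follows that $\{C\in\Gamma Y\mid P(C)\neq\varnothing\}$ is a Scott-closed family. It contains $\Diamond B$, and so
\begin{equation}\label{eq:P}
P(C)\neq\varnothing\quad\text{for all }C\in\gen B.
\end{equation}
For each closed neighborhood $N$ of $h$, the closed set $N\times X$ meets $B$. The codirected intersection of these sets is $\{h\}\times X$, which therefore belongs to $\gen B$. Let $M\subseteq\{h\}\times X$ be a minimal member of $\gen B$. From \eqref{eq:P} and $B_h=\varnothing$ we get $M_h\in\F$. By Lemma~\ref{l:key}, $M\subseteq S$. Hence $S_h\in\F$, as required.
\end{proof}

\subsection{The main theorem}

\begin{proposition}[The Scott topology is forced]\label{p:forced}
Let $\CC$ be a cartesian closed subcategory of $\Top$ containing $\WBal$. Then $EX=\Gamma X$ for every $X\in\WBal$.
\end{proposition}

\begin{proof}
Since $\WBal$ contains all complete lattices, Lemma~\ref{l:E} applies. By \eqref{E4}, we must show that every Scott-closed family $\F$ on $X$ is closed in $EX$.

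\emph{Step 1: if $\varnothing\notin\F$, then $\varnothing$ is not in the closure of $\F$ in $EX$.}
Suppose that it is. Then $\F$ is nonempty, and hence so is $X$. Take $H$, $O$, $\Phi$ and $Y$ as in Lemmas~\ref{l:fans} and~\ref{l:test}, and define
\[
\varphi\colon Y\longrightarrow EY,\qquad
\varphi(h,x)\coloneqq\begin{cases}\{h\}\times X&\text{if }h\in O,\\ \varnothing&\text{otherwise.}\end{cases}
\]
We show that $\varphi$ is continuous. Let $\D$ be a proper closed subset of $EY$. By \eqref{E4}, $\D$ is a Scott-closed family and $\varnothing\notin\D$. Set
\[
F\coloneqq\{h\in H\mid\{h\}\times X\in\D\}.
\]
Then $\varphi^{-1}[\D]=(F\cap O)\times X$, so it suffices to show that $F\cap O$ is closed.

The set $F$ is closed. Indeed, if $h\in\overline F$, then $N\times X\in\D$ for every closed neighborhood $N$ of $h$, and the codirected intersection of these sets is $\{h\}\times X$.

Suppose that $F\cap O$ is not closed. Then $F$ contains a fan $(R_A)_{A\in\F}$ from $\Phi$, with center $h$, say. Let $A\in\F$. For every closed neighborhood $N$ of $h$, the closed set $Z_{h,A}\cap(N\times X)$ contains a fiber $\{k\}\times X$ with $k\in R_A\setminus\{h\}\subseteq F$, and so belongs to $\D$. Intersecting over $N$ gives $\{h\}\times A\in\D$. By \eqref{Y2} and \eqref{E5}, the set
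\[
\{A\in EX\mid\{h\}\times A\in\D\}
\]
is closed in $EX$. We have just seen that it contains $\F$, so by assumption it contains $\varnothing$. This contradicts $\varnothing\notin\D$.

Thus $\varphi$ is continuous. By \eqref{E3}, the set $\{y\mid y\in\varphi(y)\}=O\times X$ is closed in $Y$. By \eqref{Y1}, $O$ is closed in $H$. This contradiction completes Step 1.

\emph{Step 2: the general case.}
Let $A_0$ be a closed set outside $\F$, and set $X'\coloneqq X\setminus A_0$. This open subspace is balanced by Proposition~\ref{p:examples}(2). It is well-filtered, because its compact saturated sets are compact and saturated in $X$. So $X'\in\WBal$. The family
\[
\F'\coloneqq\{A\in\Gamma X'\mid A\cup A_0\in\F\}
\]
is Scott-closed and does not contain $\varnothing$. The restriction map $EX\to EX'$ is continuous by \eqref{E2}. It sends $\F$ into $\F'$ and $A_0$ to $\varnothing$. By Step 1 for $X'$ and $\F'$, the set $A_0$ is not in the closure of $\F$.
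\end{proof}

\begin{theorem}[The largest cartesian closed extension of $\WBal$]\label{t:MAIN}
Every cartesian closed subcategory of $\Top$ that contains $\WBal$ is contained in $\Bal$.
\end{theorem}

\begin{proof}
Let $\CC$ be such a subcategory and let $Z\in\CC$. The space $\Gamma Z$ is a complete lattice with its Scott topology, so it belongs to $\WBal$. By \eqref{E4}, the identity $\Gamma Z\to EZ$ is continuous. By \eqref{E1}, its transpose $z\mapsto\Diamond z$ is a continuous map $Z\to E\Gamma Z$. By Proposition~\ref{p:forced}, $E\Gamma Z=\Gamma\Gamma Z$. Under the identification $\Gamma\Gamma Z\cong\KK Z$, this says that $\eps_Z$ is continuous.
\end{proof}

\begin{corollary}[Maximality]\label{c:maximal}\hfill
\begin{enumerate}
\item $\Bal$ is a maximal cartesian closed subcategory of $\Top$.
\item The $T_0$ balanced spaces form a maximal cartesian closed subcategory of the category of $T_0$ spaces.
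\item $\WBal$ is a maximal cartesian closed subcategory of the category of well-filtered $T_0$ spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
The three categories are cartesian closed by Theorems~\ref{t:ccc} and~\ref{t:wbal}, and because the $T_0$ property passes to products, Isbell function spaces and refinements. Each of them contains $\WBal$, so Theorem~\ref{t:MAIN} applies to its cartesian closed extensions.
\end{proof}

\section{Compactly generated spaces}\label{s:cg}

We finish by comparing $\Bal$ with the classical convenient categories. Among Hausdorff spaces nothing is gained, and for a general reason.

\begin{theorem}[Hausdorff balanced spaces $=$ k-spaces]\label{t:hausdorff}
Let $\CC$ be a cartesian closed subcategory of $\Top$ containing all algebraic lattices. Then every Hausdorff space in $\CC$ is a k-space. In particular, a Hausdorff space is balanced if and only if it is a k-space.
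\end{theorem}

\begin{proof}
Let $X\in\CC$ be Hausdorff, and let $S\subseteq X$ meet every compact set in a closed set. Define $\varphi\colon X\to EX$ by $\varphi(x)\coloneqq\{x\}\cap S$. By \eqref{E3}, $S$ is closed if $\varphi$ is continuous.

Let $\D$ be a proper closed subset of $EX$, so that $\varnothing\notin\D$, and set $K\coloneqq\{x\mid\{x\}\in\D\}$. Let $u$ be an ultrafilter on $X$ containing $K$. Its set of limits is $\bigcap_{B\in u}\overline B$, which belongs to $\D$ by \eqref{E4}. This set is therefore nonempty, so it is a singleton, and its point lies in $K$. Hence $K$ is compact, and $\varphi^{-1}[\D]=K\cap S$ is closed.

For the last claim, take $\CC=\Bal$ and use Proposition~\ref{p:examples}(4) for the converse.
\end{proof}

Thus, on Hausdorff spaces, $\bb$ is the usual k-ification. Without the Hausdorff axiom, the symmetry reaches further than generation by exponentiable spaces.

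\begin{theorem}[De Groot duality $\not\Rightarrow$ core-compactly generated]\label{t:strict}
There is a compact sober $T_1$ space that has de Groot duality, and hence is balanced, but is not core-compactly generated.
\end{theorem}

\begin{proof}
For $B\subseteq\omega$, let $B^*$ be the set of free ultrafilters containing $B$. By \cite{Gleason}, there are an extremally disconnected compact Hausdorff space $R$ and a continuous surjection $\rho\colon R\to\omega^*$ that maps no proper closed subset of $R$ onto $\omega^*$. Let $Y\coloneqq\omega\sqcup R$, and declare $A\subseteq Y$ to be closed if
\[
A\cap R\text{ is closed in }R\quad\text{and}\quad\rho^{-1}[(A\cap\omega)^*]\subseteq A.
\]
This defines a $T_1$ topology for which $R$ is a closed subspace. The map $q\colon Y\to\beta\omega$ that extends $\rho$ by the identity of $\omega$ is continuous. The space $Y$ is compact, since $R$ is compact and every closed set disjoint from $R$ is finite. It is sober, since an irreducible set lies in a fiber of $q$ and the fibers are Hausdorff.

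We show that every compact set $K$ is closed. Clearly $K\cap R$ is closed in $R$. Set $B\coloneqq K\cap\omega$. Since $q[K]$ is closed, $B^*\subseteq\rho[K\cap R]$. So the closed set $(K\cap R)\cup\rho^{-1}[\omega^*\setminus B^*]$ maps onto $\omega^*$ and must equal $R$. This gives $\rho^{-1}[B^*]\subseteq K$.

Thus the compact sets of $Y$ are exactly its closed sets. A subset is then cocompact if and only if its complement is compact, that is, if and only if it is open. Hence $Y$ has de Groot duality.

The set $\omega$ is not closed in $Y$. We show that nevertheless $f^{-1}[\omega]$ is closed for every continuous $f\colon P\to Y$ with $P$ core-compact. The map $f$ factors through the sobrification of $P$, which is locally compact \cite[Sec.~V-5]{GHK}. So we may assume that $P$ is locally compact. Passing to a closed subspace, we may also assume that $f^{-1}[\omega]$ is dense. We must then show that $f[P]\cap R=\varnothing$.

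Suppose that $f(p)\in R$. For a compact neighborhood $K$ of $p$, set $B_K\coloneqq f[K]\cap\omega$. This set has $f(p)$ in its closure, so it is infinite. As $f[K]$ is compact and hence closed, $\rho^{-1}[B_K^*]\subseteq f[K]$. The nonempty compact sets $B_K^*$ form a codirected family, so they have a common point $u$. Since $Y$ is $T_1$ and $P$ is locally compact, $\bigcap_Kf[K]=\{f(p)\}$. Hence $\rho^{-1}(u)=\{f(p)\}$.

This applies to every point of $f[P]\cap R$, so $\rho$ is injective on that set. If the set were nonempty, it would contain $\rho^{-1}[B^*]$ for some infinite $B$. Then $B^*\cong\omega^*$ would be homeomorphic to a clopen subset of $R$, and so would be extremally disconnected. This is false, because the Boolean algebra $\mathcal P(\omega)/\mathrm{fin}$ is not complete.
\end{proof}

\appendix

\section{Fans in spaces of ultrafilters}\label{s:fans}

We prove Lemma~\ref{l:fans}, using three classical facts.
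\begin{itemize}
\item The Stone space of a complete Boolean algebra is extremally disconnected, that is, disjoint open sets have disjoint closures. Every continuous surjection from a compact Hausdorff space onto such a space has a continuous section \cite{Gleason}.
\item Every family of pairwise disjoint open subsets of a cube $2^D$ is countable \cite{Engelking}.
\item For an infinite cardinal $\kappa$ with the discrete topology, $|\beta\kappa|=2^{2^\kappa}$ \cite{Engelking}.
\end{itemize}

\subsection{One fan}

\begin{lemma}\label{l:onefan}
For every nonempty set $I$ there is an infinite regular cardinal $\kappa$ such that $\beta\kappa$ contains an $I$-fan.
\end{lemma}

\begin{proof}
Set $D\coloneqq I\times\omega_1$, and let $G$ be the Stone space of the algebra of regular open subsets of $2^D$. A regular open set is the interior of the closure of the union of a maximal disjoint family of basic open subsets of it. Such a family is countable, so the set depends on only countably many coordinates.

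For $d\in D$, set $C_d\coloneqq\{x\in2^D\mid x_d=0\}$. Choose $h\in G$ containing every $C_d$, and let $u_d$ be the image of $h$ under the automorphism that flips the coordinate $d$. Then:
\begin{enumerate}[(a)]
\item every neighborhood of $h$ contains $u_d$ for all but countably many $d$;
\item the clopen set $N_d\coloneqq\{u\in G\mid C_d\notin u\}$ contains $u_d$, but contains neither $h$ nor any $u_e$ with $e\neq d$.
\end{enumerate}
Let $R_i$ be the closure of $\{u_d\mid d\in\{i\}\times\omega_1\}$. By (a) and (b), $h$ is an accumulation point of $R_i$.

Suppose that $k\in R_i\cap R_j$, with $i\neq j$ and $k\neq h$. By (a), some clopen neighborhood of $k$ contains only countably many of the $u_d$. Enumerate these, and remove from each corresponding $N_d$ its finitely many predecessors. By (b), this gives them pairwise disjoint clopen neighborhoods. Take the union of those with $d\in\{i\}\times\omega_1$ and the union of those with $d\in\{j\}\times\omega_1$. These are disjoint open sets whose closures both contain $k$, which is impossible. So $(R_i)_{i\in I}$ is a fan in $G$.

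Finally, let $\kappa\geq|G|$ be regular. There is a continuous surjection $\beta\kappa\to G$, and a section of it is a closed embedding $G\to\beta\kappa$.
\end{proof}

\subsection{Unavoidable fans}

\begin{proof}[Proof of Lemma~\ref{l:fans}]
Take $\kappa$ as in Lemma~\ref{l:onefan}, and set $H\coloneqq\beta\kappa$ and $\mu\coloneqq2^{2^\kappa}$. Call a sequence $(q_\xi)_{\xi<\kappa}$ in $H$ \emph{spread} if there are pairwise disjoint sets $T_\xi\in q_\xi$. The closure of a spread sequence is homeomorphic to $\beta\kappa$. Indeed, the continuous extension $e\colon\beta\kappa\to H$ of $\xi\mapsto q_\xi$ is injective, because $B\in p$ implies $\bigcup_{\xi\in B}T_\xi\in e(p)$.

Next, $\beta\kappa$ contains $\mu$ pairwise disjoint closed copies of itself. To see this, identify it with $\beta(\kappa\times\kappa)$. For $p\in\beta\kappa$, the images of $p$ under the maps $\eta\mapsto(\xi,\eta)$, for $\xi<\kappa$, form a spread sequence. Its closure lies in the fiber over $p$ of the map $\beta(\kappa\times\kappa)\to\beta\kappa$ induced by the second projection.

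Consequently, the closure of any spread sequence contains $I$-fans with $\mu$ different centers. There are at most $\mu^\kappa=\mu$ spread sequences. By a recursion of length at most $\mu$, we choose an $I$-fan in the closure of each one, never using a center twice. Let $\Phi$ be the set of chosen fans.

For an ordinal $\alpha<\kappa$, let $O_\alpha$ be the clopen set of ultrafilters containing $[0,\alpha)$, and set $O\coloneqq\bigcup_{\alpha<\kappa}O_\alpha$. This is a dense proper subset of $H$, so it is not closed.

Let $F$ be closed, with $F\cap O$ not closed. For each $\alpha<\kappa$ we have $F\cap O\not\subseteq O_\alpha$, since otherwise $F\cap O=F\cap O_\alpha$ would be closed. So some member of $F$ contains an interval $[\alpha,\alpha')$ with $\alpha'<\kappa$. Since $\kappa$ is regular, we can recursively find $\kappa$ pairwise disjoint intervals, each belonging to a member of $F$. Thus $F$ contains a spread sequence. It also contains the closure of that sequence, and therefore a member of $\Phi$.
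\end{proof}

\begin{thebibliography}{XSXZ20}

\bibitem[AJ25]{AJ} M.~Abbadini and A.~Jung. On the symmetry behind duality. arXiv preprint, July 2025.

\bibitem[BZX22]{BZX} M.~Bao, X.~Zhang, and X.~Xu. On function spaces related to H-sober spaces. arXiv:2204.08703, 2022.

\bibitem[Bro64]{Brown} R.~Brown. Function spaces and product topologies. \emph{Quart. J. Math. Oxford (2)}, 15:238--250, 1964.

\bibitem[\v{C}in91]{Cincura} J.~\v{C}in\v{c}ura. Cartesian closed coreflective subcategories of the category of topological spaces. \emph{Topology Appl.}, 41:205--212, 1991.

\bibitem[Day72]{Day} B.~Day. A reflection theorem for closed categories. \emph{J. Pure Appl. Algebra}, 2:1--11, 1972.

\bibitem[DK70]{DayKelly} B.~J. Day and G.~M. Kelly. On topological quotient maps preserved by pullbacks or products. \emph{Proc. Cambridge Philos. Soc.}, 67:553--558, 1970.

\bibitem[dBK19]{dBK} M.~de Brecht and T.~Kawai. On the commutativity of the powerspace constructions. \emph{Log. Methods Comput. Sci.}, 15(3), 2019.

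\bibitem[DGL95]{DGL} S.~Dolecki, G.~H. Greco, and A.~Lechicki. When do the upper Kuratowski topology (homeomorphically, Scott topology) and the co-compact topology coincide? \emph{Trans. Amer. Math. Soc.}, 347:2869--2884, 1995.

\bibitem[DvM82]{DvM} A.~Dow and J.~van Mill. An extremally disconnected Dowker space. \emph{Proc. Amer. Math. Soc.}, 86:669--672, 1982.

\bibitem[Eng89]{Engelking} R.~Engelking. \emph{General topology}. Heldermann, Berlin, 1989.

\bibitem[Esc04]{Escardo} M.~Escard\'o. Synthetic topology of data types and classical spaces. \emph{Electron. Notes Theor. Comput. Sci.}, 87:21--156, 2004.

\bibitem[ELS04]{ELS} M.~Escard\'o, J.~Lawson, and A.~Simpson. Comparing Cartesian closed categories of (core) compactly generated spaces. \emph{Topology Appl.}, 143:105--145, 2004.

\bibitem[Fed68]{Fedorchuk} V.~V. Fedorchuk. Bicompacta with noncoinciding dimensionalities. \emph{Soviet Math. Dokl.}, 9:1148--1150, 1968.

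\bibitem[GHK+03]{GHK} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, and D.~S. Scott. \emph{Continuous lattices and domains}. Cambridge University Press, 2003.

\bibitem[Gle58]{Gleason} A.~M. Gleason. Projective topological spaces. \emph{Illinois J. Math.}, 2:482--489, 1958.

\bibitem[HK13]{HK} R.~Heckmann and K.~Keimel. Quasicontinuous domains and the Smyth powerdomain. \emph{Electron. Notes Theor. Comput. Sci.}, 298:215--232, 2013.

\bibitem[Her83]{Herrlich} H.~Herrlich. Are there convenient subcategories of Top? \emph{Topology Appl.}, 15:263--271, 1983.

\bibitem[HL84]{HL} K.~H. Hofmann and J.~D. Lawson. On the order-theoretical foundation of a theory of quasicompactly generated spaces without separation axiom. \emph{J. Aust. Math. Soc.}, 36:194--212, 1984.

\bibitem[Jun90]{Jung} A.~Jung. The classification of continuous domains. In \emph{Proceedings of the Fifth Annual IEEE Symposium on Logic in Computer Science}, 1990.

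\bibitem[Kov01]{Kovar} M.~M. Kov\'ar. Sequence of dualizations of topological spaces is finite. In \emph{Proceedings of the Ninth Prague Topological Symposium (2001)}, pages 171--179.

\bibitem[Mar26]{Marques} J.~Marqu\`es. Compact-open dualities for stably continuous posets. arXiv:2608.03837, 2026.

\bibitem[Sch20]{Schroeder} M.~Schr\"oder. Admissibly represented spaces and qcb-spaces. arXiv:2004.09450, 2020.

\bibitem[Smy83]{Smyth} M.~B. Smyth. The largest cartesian closed category of domains. \emph{Theoret. Comput. Sci.}, 27:109--119, 1983.

\bibitem[Ste67]{Steenrod} N.~E. Steenrod. A convenient category of topological spaces. \emph{Michigan Math. J.}, 14:133--152, 1967.

\bibitem[XL17]{XL} X.~Xi and J.~Lawson. On well-filtered spaces and ordered sets. \emph{Topology Appl.}, 228:139--144, 2017.

\bibitem[XSXZ20]{XSXZ} X.~Xu, C.~Shen, X.~Xi, and D.~Zhao. On $T_0$ spaces determined by well-filtered spaces. \emph{Topology Appl.}, 282:107323, 2020.

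\end{thebibliography}

\end{document}
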